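\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Restricted Boltzmann machines at fixed magnetization: when they must fail and how they can succeed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricted Boltzmann machines (RBMs) trained on small Ising lattices at fixed magnetization have been observed to violate the constraint. We give conditions under which this failure is unavoidable, and we show that it can be overcome. For $N$ spins at any positive temperature, the Kullback--Leibler divergence of the fixed-magnetization distribution from an RBM is at least $\frac12\ln[N/(1+\Lambda)]-O(1)$, where $\Lambda$ measures the strength of the weights per spin. The bound is sharp and holds for any number of hidden units. If the inputs of the hidden units are bounded, a bounded divergence forces a Gibbs relaxation time exponential in $N$. We then construct an RBM with at most $6N^2$ hidden units that has accuracy $\varepsilon$ and whose ordinary Gibbs sampler mixes in time polynomial in $N$ and $1/\varepsilon$. This holds at every temperature above the critical one and, for zero magnetization, at the critical point. The machine uses $O(\ln N)$ of the physical spins as a clock that releases the others one at a time. No RBM can avoid a power of $1/\varepsilon$.
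\end{abstract}

\maketitle

\section{Introduction}

Generative neural networks are now common tools in statistical physics. Restricted Boltzmann machines (RBMs) have been used to reproduce the thermodynamics of the Ising model \cite{Torlai,Morningstar} and to propose Monte Carlo updates \cite{Huang}. Such uses require both that the machine represent the right distribution and that its Gibbs sampler reach this distribution in a reasonable time.

Conservation laws are a demanding test. Azizi and Pleimling \cite{AP} trained RBMs on $8\times8$ and $12\times12$ Ising lattices at fixed magnetization. The machines produced forbidden magnetizations and gave wrong weights to allowed energies, and the authors concluded that an RBM cannot recognize the conserved quantity. Their evidence is numerical. It leaves open how the failure depends on the size of the system and of the machine, and whether it is intrinsic to the architecture.

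Representation alone is known to be possible. Martens {\it et al.} \cite{Martens} showed that a polynomial number of hidden units can approximate any distribution that depends only on the number of up spins. Mont\'ufar and Rauh \cite{MR} approximate any pairwise model on $N$ spins with $N-1$ hidden units, and the fixed-magnetization Ising model is a limit of pairwise models. A related construction exists for Dicke states \cite{Sotnikov}. These results do not bound the sampling time. Numerical work shows that sampling slows down as an RBM becomes accurate \cite{Decelle,Dabelow}. Rapid mixing has been proved for weak \cite{Tosh}, homogeneous \cite{Kwon} and positive \cite{Feng} weights, but these theorems do not provide a machine that enforces a conservation law.

We treat accuracy and sampling time together. Theorem~\ref{t:kl} turns the observation of Ref.~\cite{AP} into a sharp inequality, valid for every system size, temperature and training method. Theorem~\ref{t:slow} shows that accurate machines with unsaturated hidden units are exponentially slow. Theorem~\ref{t:fast} and its corollary show that the obstruction is not intrinsic to the architecture. To our knowledge they give the first RBM for a fixed magnetization with polynomial guarantees on both its size and its mixing time. All results are analytical.

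\section{The constrained Ising model and its Boltzmann machines}

Consider a periodic square lattice with $N=L^2$ sites, $L\ge4$, at inverse temperature $\beta=1/T\in[0,\infty)$. We write the spins as $S_i=2x_i-1$ with $x_i\in\{0,1\}$, and $n(x)=\sum_ix_i$ for the number of up spins. The unconstrained model in a field $H$ is
\begin{equation}
\mu(x)\propto\exp\Big(\beta\sum_{\langle ij\rangle}S_iS_j+H\sum_iS_i\Big).
\end{equation}
The target is $\pi=\mu(\,\cdot\,|\,n=k)$. It does not depend on $H$, and its magnetization density is $M_0=2k/N-1$. We assume $\delta N\le k\le(1-\delta)N$ for a fixed $\delta>0$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\beta$ and $\delta$ and may change from line to line.

An RBM with hidden units $h_1,\dots,h_m\in\{0,1\}$ is the distribution
\begin{equation}
p(x,h)\propto\exp\Big(b\cdot x+\sum_ah_az_a(x)\Big),\qquad z_a(x)=\theta_a+\sum_iW_{ia}x_i .
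\end{equation}
We call $z_a$ the input of unit $a$. The visible distribution is $p(x)\propto e^{f(x)}$ with
\begin{equation}
f(x)=b\cdot x+\sum_a\varphi(z_a(x)),\qquad\varphi(z)=\ln(1+e^z).
\end{equation}
Given $x$, the hidden units are independent and $p(h_a=1|x)=\varphi'(z_a)$. Given $h$, the spins are independent. Accuracy is measured by $D=D(\pi\|p)=\sum_x\pi(x)\ln[\pi(x)/p(x)]$, the quantity that maximum-likelihood training minimizes.

One step of Gibbs sampling draws $h$ given $x$ and then a new $x$ given $h$. This chain is reversible with nonnegative spectrum \cite{Liu}, and its relaxation time is
\begin{equation}
\tau=\max_g\frac{\Var_p(g)}{{\cal E}(g)},\qquad{\cal E}(g)=\mathbb E\,\Var(g\,|\,h),
\label{tau}
\end{equation}
where $g$ runs over nonconstant functions of $x$. From any initial configuration, the chain is within $\varepsilon$ of $p$ in total variation after $\lceil\tau\ln[1/(\varepsilon\min_xp(x))]\rceil$ steps \cite{LP}.

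We will use two elementary representations of a pair coupling (see also Ref.~\cite{Yoshioka}). Evaluating both sides at the four values of $(x_i,x_j)$ shows that, up to affine terms,
\begin{equation}
\varphi\big(w(x_i+x_j-1)\big)=2\ln\cosh(w/2)\,x_ix_j,\qquad
\varphi\big(w(x_i-x_j)\big)=-2\ln\cosh(w/2)\,x_ix_j .
\label{pair}
\end{equation}
Affine terms can always be absorbed in $b$ and in the normalization. One unit of the first kind per bond, with $\ln\cosh(w/2)=2\beta$, represents $\mu$ exactly. We call these the {\it bond units}.

\section{Moderate weights: violation of the constraint}

We measure the strength of the weights by
\begin{equation}
\varrho_a=\sum_i\sinh^2\frac{W_{ia}}2,\qquad
\lambda_a=\min\Big\{\varrho_a(1+\varrho_a),\ \frac14\Big(\sum_i|W_{ia}|\Big)^2\Big\},\qquad
\Lambda=\frac1N\sum_a\lambda_a .
\label{Lambda}
\end{equation}
For a weakly coupled unit, $\lambda_a\approx\frac14\sum_iW_{ia}^2$. A machine with $O(N)$ hidden units whose weight vectors have bounded Euclidean length has $\Lambda=O(1)$.

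\begin{theorem}\label{t:kl}
Every RBM, with any biases and any number of hidden units, satisfies
\begin{equation}
D\ge\frac12\ln\frac N{1+\Lambda}-C .
\label{kl}
\end{equation}
\end{theorem}

Let $D_k=D(\pi\|p(\,\cdot\,|\,n=k))$ be the error within the correct sector. Since $D=D_k-\ln p(n=k)$, the theorem is equivalent to
\begin{equation}
p(n=k)\le C\,e^{D_k}\sqrt{\frac{1+\Lambda}N}.
\end{equation}
A machine with $\Lambda=o(N)$ must therefore put almost all of its weight on forbidden magnetizations, or else distort the weights of the allowed configurations without bound. Errors of both kinds were seen in Ref.~\cite{AP}.

The idea of the proof is that a hidden unit can supply only a limited amount of concavity in the direction of $n$.

\subsection{A single hidden unit}

\begin{lemma}\label{l:unit}
Consider a hidden unit with weights $w_i$, and let $\lambda$ be defined as in Eq.~(\ref{Lambda}). For any real $z$ put
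\[
\Delta_{ij}=\varphi(z+w_i+w_j)-\varphi(z+w_i)-\varphi(z+w_j)+\varphi(z).
\]
Then $\sum_{i\ne j}\Delta_{ij}\ge-\lambda$, where $i$ and $j$ may be restricted to any set of sites.
\end{lemma}

\begin{proof}
Since $0<\varphi''\le1/4$, we have $|\Delta_{ij}|\le|w_iw_j|/4$. This proves the bound with the second expression in $\lambda$.

For the first expression, let $\sigma=\varphi'(z)$ and $s_i=|\sinh(w_i/2)|$. Direct substitution gives
\[
e^{\Delta_{ij}}=1+v_iv_j,\qquad v_i=\frac{\sqrt{\sigma(1-\sigma)}\,(e^{w_i}-1)}{1-\sigma+\sigma e^{w_i}} .
\]
The denominator is at least $2\sqrt{\sigma(1-\sigma)}\,e^{w_i/2}$, so $|v_i|\le s_i$. We claim that
\[
\Delta_{ij}\ge v_iv_j-s_i^2s_j^2 .
\]
If $v_iv_j\ge-1/2$, this follows from $\ln(1+y)\ge y-y^2$. Otherwise,
$\Delta_{ij}\ge-|w_iw_j|/4\ge-s_is_j\ge-\frac12-s_i^2s_j^2$, which again proves the claim. Summing,
\[
\sum_{i\ne j}\Delta_{ij}\ge\Big(\sum_iv_i\Big)^2-\sum_is_i^2-\Big(\sum_is_i^2\Big)^2\ge-\varrho-\varrho^2 . \qedhere
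\]
\end{proof}

\subsection{Infinite temperature}

\begin{lemma}\label{l:slice}
Let $\nu$ be the uniform distribution on configurations of $N_0$ spins with $k_0$ spins up, and suppose $d=\min\{k_0,N_0-k_0\}\ge1$. Every RBM on these spins with $\sum_a\lambda_a\le\Theta$ satisfies
\[
D(\nu\|p)\ge\frac12\ln\frac{d^2}{d+\Theta}-\frac65 .
\]
\end{lemma}

\begin{proof}
Let $F(j)$ be the average of $f$ over the configurations with $j$ spins up, and let ${\cal F}(j)=F(j)+\ln\binom{N_0}j$. Jensen's inequality in each sector gives
\begin{equation}
D(\nu\|p)=\ln\sum_xe^{f(x)}-{\cal F}(k_0)\ge\ln\sum_je^{{\cal F}(j)-{\cal F}(k_0)} .
\label{jensen}
\end{equation}
The second difference $F(j+1)-2F(j)+F(j-1)$ is the average mixed difference of $f$, taken over a uniform configuration with $j-1$ spins up and a uniform ordered pair of its down spins. There are $(N_0-j+1)(N_0-j)$ such pairs. The term $b\cdot x$ does not contribute, so by Lemma~\ref{l:unit} the second difference is at least $-\Theta/(N_0-j)^2$. The second difference of $\ln\binom{N_0}j$ is at least $-1/j-1/(N_0-j)$. Hence, for $|j-k_0|\le d/2$,
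\[
{\cal F}(j+1)-2{\cal F}(j)+{\cal F}(j-1)\ge-\frac4{s^2},\qquad s=\frac d{\sqrt{d+\Theta}}\le d .
\]
For an integer $1\le t\le s/2$, sum this inequality over $|j-k_0|<t$ with weights $t-|j-k_0|$. The result is
\[
{\cal F}(k_0+t)+{\cal F}(k_0-t)-2{\cal F}(k_0)\ge-4t^2/s^2\ge-1 .
\]
The terms $j=k_0\pm t$ in Eq.~(\ref{jensen}) thus add up to at least $2e^{-1/2}$. The whole sum is at least $e^{-1/2}(1+2\lfloor s/2\rfloor)\ge e^{-1/2}s/2$, and $\frac12+\ln2<\frac65$.
\end{proof}

\subsection{Finite temperature}

\begin{proof}[Proof of Theorem~\ref{t:kl}]
We select a random set of spins that is effectively at infinite temperature. Mark each site independently with probability $1/5$, and let $I$ be the set of marked sites with no marked neighbor. Let $e_i\in[-4,4]$ be the sum of the spins adjacent to $i$. Given $x$ and $I$, put each $i\in I$ in a set $U$, independently, with probability $\exp(-\beta S_ie_i-4\beta)$. Call the resulting kernel ${\cal K}(I,U|x)$.

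Fix $I$, $U$ and the spins outside $U$. No two sites of $I$ are adjacent, so the $e_i$ with $i\in I$ are fixed. As a function of the spins in $U$, the kernel is therefore proportional to $\exp(-\beta\sum_{i\in U}S_ie_i)$.

Under $\pi{\cal K}$ this factor cancels the Boltzmann weight, and the spins in $U$ are uniform with a prescribed number up. Under $p{\cal K}$ they follow an RBM with shifted biases and with the original weights $W_{ia}$, $i\in U$. Deleting weights does not increase $\lambda_a$, so Lemma~\ref{l:slice} applies with $\Theta=N\Lambda$. By the chain rule, $D=D(\pi{\cal K}\|p{\cal K})$ is at least the mean divergence of these conditional distributions, each of which is nonnegative.

It remains to bound $d$, the smaller of the numbers of up and down spins in $U$. Given $x$, each site belongs to $U$ with probability at least $\frac15(\frac45)^4e^{-8\beta}$. These events are independent for sites at lattice distance greater than two. The number of up spins in $U$ thus has mean at least $cN$ and variance at most $13$ times its mean, and the same holds for down spins. By Chebyshev's inequality, $d\ge cN$ with probability at least $1-C/N$. Therefore
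\[
D\ge\Big(1-\frac CN\Big)\max\Big\{0,\ \frac12\ln\frac N{1+\Lambda}-C\Big\}.
\]
Since $(\ln N)/N$ is bounded, Eq.~(\ref{kl}) follows.
\end{proof}

The bound is sharp. Suppose that $k$ is a most probable value of $n$ under $\mu$ for some field; at $\beta=0$ this is true of every $k$. To the bond units add, for every pair of sites, a unit of the second kind in Eq.~(\ref{pair}) with $\ln\cosh(w/2)=K$, where $1/N\le K\le1$. With suitable biases this gives
\begin{equation}
p(x)\propto\mu(x)\,e^{-K(n(x)-k)^2}.
\label{gauss}
\end{equation}
Here $1+\Lambda$ is of order $KN$, and
$D\le\ln\sum_je^{-K(j-k)^2}\le\frac12\ln(1/K)+C$.
Thus Eq.~(\ref{kl}) is attained up to an additive constant throughout the range from $\Lambda=O(1)$ to $\Lambda$ of order $N$.

If in addition $\Var_\mu(n)=O(N)$, as is the case above $T_c$, then Chebyshev's inequality gives $D(\pi\|\mu)=-\ln\mu(n=k)\le\frac12\ln N+C$. A machine with $\Lambda=O(1)$ then gains at most a constant over a model that ignores the conservation law altogether.

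\section{Gibbs sampling: slowing down caused by the constraint}

We first note that every RBM pays for conservation with time.

\begin{proposition}\label{p:leak}
For every RBM and every site $i$, $\ \tau\ge\Var_p(x_i)/p(n\ne k)$.
\end{proposition}

\begin{proof}
Given $h$ and the other spins, at most one value of $x_i$ yields $n=k$. The spins are independent given $h$, so
\[
p(n\ne k|h)\ge\min\{p(x_i=0|h),p(x_i=1|h)\}\ge\Var(x_i|h).
\]
Averaging gives ${\cal E}(x_i)\le p(n\ne k)$. Now use Eq.~(\ref{tau}).
\end{proof}

For hidden units that never saturate, the cost is far greater.

\begin{theorem}\label{t:slow}
Suppose that $|z_a(x)|\le z_{\max}$ for all $a$ and $x$. Then, for any number of hidden units,
\begin{equation}
\ln\tau\ge cNe^{-2D}-C(1+D),
\end{equation}
where $c$ and $C$ may also depend on $z_{\max}$.
\end{theorem}

In this class, $D=O(1)$ implies $\tau\ge e^{cN}$ for large $N$. A polynomial relaxation time implies $D\ge\frac12\ln N-\frac12\ln\ln N-O(1)$. The machine (\ref{gauss}) belongs to the class.

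We need a formula that will also be used in the next section. Call two configurations that differ in one spin an {\it edge} $e=\{x,x'\}$, and write $(\nabla_eg)^2=(g(x)-g(x'))^2$. Conditioning on $h$ and on all spins except $x_i$ gives
\begin{equation}
{\cal E}(g)\ge\sum_{e\ {\rm flips}\ i}\kappa_e(\nabla_eg)^2,\qquad
\kappa_e=\sum_h\frac{p(x,h)\,p(x',h)}{p(x,h)+p(x',h)} .
\label{cond}
\end{equation}
Equality holds for $g=x_i$, by conditional independence.

\begin{proof}[Proof of Theorem~\ref{t:slow}]
The hypothesis gives $\sum_i|W_{ia}|\le2z_{\max}$, and so $\lambda_a\le C\sum_iW_{ia}^2$. Hence some site $i$ has $\sum_aW_{ia}^2\ge c\Lambda$. For an edge that flips $i$, write $z_a$ and $z_a'$ for the inputs at its two ends. Each term of $\kappa_e$ is at most $\frac12\sqrt{p(x,h)p(x',h)}$. Summing over the independent hidden units, we find
\[
\kappa_e\le\frac12\sqrt{p(x)p(x')}\,\prod_a\exp\Big[\varphi\Big(\frac{z_a+z_a'}2\Big)-\frac{\varphi(z_a)+\varphi(z_a')}2\Big].
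\]
The bracket is at most $-\varphi''(z_{\max})W_{ia}^2/8$. Summing over these edges gives ${\cal E}(x_i)\le\frac14e^{-c\Lambda}$.

Any event $E$ satisfies $D\ge\pi(E)\ln[1/p(E)]-\ln2$. By translation invariance, both values of $x_i$ have $\pi$-probability at least $\delta$. Thus $\Var_p(x_i)\ge\frac12e^{-(D+\ln2)/\delta}$, and $\ln\tau\ge c\Lambda-C(1+D)$. Finally, Theorem~\ref{t:kl} gives $1+\Lambda\ge cNe^{-2D}$.
\end{proof}

\section{Gated hidden units: conservation in polynomial time}

We now show that saturated units can remove the exponential cost. Choose the field so that $\mu(n<k)=\mu(n>k)$. Such a field exists by continuity, and $H=0$ when $M_0=0$. Let $\tau_0$ be the relaxation time of single-spin Metropolis dynamics for the {\it unconstrained} model. It is the smallest constant such that, for all $g$,
\begin{equation}
\Var_\mu(g)\le\tau_0\sum_e\mu_e(\nabla_eg)^2,\qquad\mu_e=\min\{\mu(x),\mu(x')\}.
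\label{poincare}
\end{equation}

\begin{theorem}\label{t:fast}
For every $\beta$ and every $0<\varepsilon<1$ there is an RBM on the $N$ spins, with at most $6N^2$ hidden units, such that
\begin{equation}
p(x)\ge e^{-\varepsilon}\pi(x)\quad\text{for all }x,\qquad
\tau\le\Big(\frac{N(1+\tau_0)}\varepsilon\Big)^C .
\end{equation}
Its weights and biases are at most $N^C\ln[N(1+\tau_0)/\varepsilon]$ in modulus.
\end{theorem}

The first inequality implies that $D$, the total variation distance from $\pi$, and the probability of a forbidden magnetization are all at most $\varepsilon$.

\begin{corollary}\label{c:main}
Let $T>T_c$, or let $T=T_c$ and $M_0=0$. From any initial configuration, $(N/\varepsilon)^C$ steps of Gibbs sampling for this machine produce a configuration whose distribution is within $2\varepsilon$ of $\pi$ in total variation.
\end{corollary}

Conversely, any RBM with $p\ge e^{-\varepsilon}\pi$ has $\Var_p(x_i)\ge e^{-2}\delta(1-\delta)$, so Proposition~\ref{p:leak} gives $\tau\ge c/\varepsilon$. The power of $1/\varepsilon$ cannot be removed.

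The idea of the construction is as follows. We enforce the constraint with the help of an antiferromagnetic coupling between all pairs of spins. In Eq.~(\ref{gauss}) every spin is held in place by the $N-1$ units that represent these couplings. A saturated unit, however, can represent a coupling while holding only one of the two spins, which we call its {\it carrier}. We let a few spins act as a clock that hands the couplings from one carrier to another, one at a time. Every other spin then has a clock position at which it carries nothing and can flip.

\subsection{Preliminary estimates}

The chosen field is bounded. Indeed, $\mu(n\le k)\ge1/2$ implies that the mean number of down spins is at least $\delta N/2$, while each spin is down with probability at most $e^{8\beta-2H}$. Together with the same argument for up spins, this gives
\begin{equation}
2|H|\le8\beta+\ln(2/\delta).
\label{field}
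\end{equation}

Next, apply Eq.~(\ref{poincare}) to $g={\rm sign}(n-k)$. Its mean is zero, its variance is $1-\mu(n=k)$, and it changes only on edges that touch the sector $n=k$. Thus $1-\mu(n=k)\le\tau_0N\mu(n=k)$, that is, $\mu(n=k)\ge1/(1+N\tau_0)$.

In the spirit of umbrella sampling \cite{Torrie}, we aim at
\begin{equation}
q(x)\propto\mu(x)\,R^{{\bf 1}[n(x)=k]},\qquad R=\frac{2(1+N\tau_0)}\varepsilon .
\label{q}
\end{equation}
Then $q(n=k)\ge1/(1+\varepsilon/2)$, and hence $q\ge e^{-\varepsilon/2}\pi$. We also fix the parameters
\begin{equation}
G=\ln\max\{R,12N^2/\varepsilon\},\qquad Q=3G,\qquad B=4G .
\end{equation}
Writing $z_+=\max\{z,0\}$, we have $0\le\varphi(z)-z_+\le e^{-G}$ whenever $|z|\ge G$.

\subsection{The clock}

Let $P$ be the power of two with $N\le P<2N$, and put $V=P^2=2^r$. Select any $r$ of the spins and call them $\xi_0,\dots,\xi_{r-1}$. Call the others $y_1,\dots,y_{N'}$. Here $N'=N-r$ and $8\le r<N$, so $N'<P$. The clock spins are ordinary spins of the lattice, and no visible variable is added.

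We order the clock states by the reflected Gray code. If $t^{(l)}$ are the binary digits of $t\in\{0,\dots,V-1\}$, the word $\gamma(t)$ has digits $\gamma_l(t)=t^{(l)}+t^{(l+1)}$ modulo 2. Every state $\xi$ equals $\gamma(t)$ for exactly one {\it position} $t$, and consecutive words differ in one spin. For each position $u$ define the integer-valued affine function
\begin{equation}
\ell_u(\xi)=\sum_{l=0}^{r-1}3^l\,(1-2u^{(l)})\,|\xi_l-\gamma_l(u)| .
\end{equation}

\begin{lemma}\label{l:gray}
If $\xi=\gamma(t)$, then ${\rm sign}\,\ell_u(\xi)={\rm sign}(t-u)$ and
\[
\dist(\xi,\gamma(u))\le|\ell_u(\xi)|\le(3^r-1)/2,
\]
where $\dist$ is the Hamming distance.
\end{lemma}

\begin{proof}
The upper bound and the case $t=u$ are clear. Otherwise, let $l$ be the highest digit in which $t$ and $u$ differ. It is also the highest digit in which $\gamma(t)$ and $\gamma(u)$ differ, and $t>u$ exactly when $u^{(l)}=0$. The term $l$ dominates the sum and determines its sign. Moreover,
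$|\ell_u|\ge3^l-(3^l-1)/2\ge l+1\ge\dist(\xi,\gamma(u))$.
\end{proof}

A {\it gate} at $u$ is one of the affine functions
\begin{equation}
s=B(2\ell_u+1),\qquad s=B(2\ell_u-1),\qquad s=-B(2\ell_u+1).
\end{equation}
It is {\it open} when $s>0$, which happens for $t\ge u$, $t>u$ and $t<u$, respectively. In all cases $B\max\{1,|\ell_u|\}\le|s|\le3^rB$, and $|s|=B$ at $t=u$.

Let $y_j$ be a carrier, and let $\psi$ be an affine function of the other spins with $|\psi|\le Q\max\{1,|\ell_u|\}$. Then $s+\psi$ has the sign of $s$, and $G\le|s+\psi|\le7G\,3^r$. A {\it gated pair} consists of two hidden units with inputs
\begin{equation}
z=s+\psi-A(1-y_j),\qquad z'=s-Ay_j,\qquad A=8G\,3^r .
\end{equation}
The use of a large weight to make a unit conditional on one spin follows Refs.~\cite{Martens,MR}. Both inputs always have modulus at least $G$. If the gate is closed, both are negative. If it is open, exactly one is positive, namely $z=s+\psi$ when $y_j=1$ and $z'=s$ when $y_j=0$. Therefore
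\begin{equation}
z_++z'_+=s_++{\bf 1}[s>0]\,y_j\,\psi .
\label{gated}
\end{equation}

\subsection{The machine and its distribution}

The machine has four kinds of hidden units.

{\it (a) Bond units.} These $2N$ units contribute $\ln\mu$, up to affine terms.

{\it (b) Counting units.} For $j=0,\dots,N$ take a unit with input $Q_j(n-j)$, where
\[
Q_j=Q+(\delta_{j,k-1}-2\delta_{j,k}+\delta_{j,k+1})\ln R\ge G
\]
and $\delta_{j,k}$ is the Kronecker symbol. Exactly one of these inputs vanishes, and the others have modulus at least $G$. Their positive parts add up to
\begin{equation}
\sum_jQ_j(n-j)_+={\bf 1}[n=k]\ln R+Qn+Q\sum_{i<j}x_ix_j .
\label{count}
\end{equation}
The remaining units cancel the last term. With $|\xi|=\sum_l\xi_l$, they must supply
\begin{equation}
-Q\sum_{i<j}y_iy_j-Q|\xi|\sum_jy_j-\frac Q2|\xi|(|\xi|-1).
\label{supply}
\end{equation}

{\it (c) Gated pairs.} Define the positions $u_j=jP$ for $1\le j\le N'$, and $u_{ij}=iP+j$ for $1\le i<j\le N'$. They satisfy
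\begin{equation}
0<u_i<u_{ij}<u_j<V-1 .
\label{order}
\end{equation}
For each $i<j$ take two gated pairs:
\begin{itemize}
\item one with carrier $y_j$ and $\psi=-Qy_i$, open for $t<u_{ij}$;
\item one with carrier $y_i$ and $\psi=-Qy_j$, open for $t\ge u_{ij}$.
\end{itemize}
For each $j$ take two more, both with carrier $y_j$ and $\psi=-Q(|\xi|-|\gamma(u_j)|)$. One is open for $t<u_j$ and the other for $t>u_j$. This $\psi$ satisfies the required bound by Lemma~\ref{l:gray}, and it vanishes at $t=u_j$.

By Eq.~(\ref{gated}), these units supply the first two terms of Eq.~(\ref{supply}), up to a linear function of $y$. They also contribute $\sum s_+$, summed over all gated pairs, which depends only on $\xi$.

{\it (d) Correction units.} Put
\[
\Psi(\xi)=\Psi_0-\frac Q2|\xi|(|\xi|-1)-\sum s_+(\xi),
\]
where $\Psi_0$ is chosen so that $\min\Psi=G$. For each clock state $\xi^*$ take a unit with input $\Psi(\xi^*)\,[1-\dist(\xi,\xi^*)]$, which is affine in $\xi$. At any $\xi$, one of these inputs equals $\Psi(\xi)$, exactly $r$ vanish, and the rest are at most $-G$. These units supply the last term of Eq.~(\ref{supply}) and cancel $\sum s_+$.

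Since $N'\le N-8$ and $V<4N^2$, the number of hidden units is
\[
m=2N+(N+1)+2N'(N'+1)+V\le6N^2 .
\]
Choose $b$ to cancel the leftover linear terms. All parameters are then at most $N^CG$ in modulus. The vanishing inputs in (b) and (d) contribute the constant $(r+1)\ln2$. Every other unit of kinds (b)--(d) contributes the positive part of its input, with an error in $[0,e^{-G}]$. Hence
\begin{equation}
f(x)=\ln q(x)+{\rm const}+\eta(x),\qquad0\le\eta(x)\le me^{-G}\le\varepsilon/2 .
\end{equation}
It follows that $p\ge e^{-\varepsilon/2}q\ge e^{-\varepsilon}\pi$, which is the accuracy claim of Theorem~\ref{t:fast}. It also follows that
\begin{equation}
\max_x\frac{p(x)}{\mu(x)}\le2R\,\min_x\frac{p(x)}{\mu(x)} .
\label{ratio}
\end{equation}

\subsection{Relaxation time}

For an edge $e=\{x,x'\}$, let $p_e=\min\{p(x),p(x')\}$. The overlap of the two conditional distributions of $h_a$ is
\[
\omega_a=\sum_{h_a}\min\{p(h_a|x),p(h_a|x')\}=1-|\varphi'(z_a(x))-\varphi'(z_a(x'))| .
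\]
Each term of $\kappa_e$ is at least $\frac12\min\{p(x,h),p(x',h)\}$. The hidden units are conditionally independent, so
\begin{equation}
\kappa_e\ge\frac12\,p_e\prod_a\omega_a .
\label{overlap}
\end{equation}
Call an edge {\it mobile} if it moves the clock by one position, or if it flips $y_j$ while the clock is at $u_j$.

\begin{lemma}\label{l:mobile}
On every mobile edge, $\prod_a\omega_a\ge\Omega:=2^{-9}V^{-2}e^{-14G}$.
\end{lemma}

\begin{proof}
Call a unit {\it steady} on the edge if its two inputs are equal, or if they have the same sign and modulus at least $G$. A steady unit has $\omega_a\ge1-e^{-G}$, so the product over all steady units is at least $1-me^{-G}\ge1/2$.

Among the units of kinds (a), (b) and (d), at most four, two and $2r$, respectively, are not steady. Each of them has input zero at one end of the edge, and therefore $\omega_a\ge1/2$. Together they contribute at least $2^{-6}V^{-2}$.

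Now consider the gated pairs, and suppose first that the edge flips $y_j$ at $t=u_j$. By Eq.~(\ref{order}), all pairs carried by $y_j$ are closed. In the other pairs, $y_j$ enters at most through $\psi$, which cannot change the sign of an input. All gated units are thus steady.

Suppose next that the edge moves the clock from $t$ to $t+1$. Only pairs whose gate changes sign can contain an unsteady unit. A gate changes sign only if $t+1$ equals some $u_{ij}$, $u_j$ or $u_j+1$. These positions are all distinct, because their remainders modulo $P$ are $j\ge2$, $0$ and $1$, respectively. So at most two gates change sign.

In each such pair, exactly one unit changes sign. One end of the edge is the position $u$ of the gate, and there the input of this unit has modulus at most $B+Q=7G$. Its overlap is consequently at least $\varphi'(-7G)\ge\frac12e^{-7G}$. Multiplying the factors proves the lemma.
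\end{proof}

Averaging Eq.~(\ref{cond}) over the $N$ sites and using Eq.~(\ref{overlap}), we obtain
\begin{equation}
\sum_{e\ {\rm mobile}}p_e(\nabla_eg)^2\le\frac{2N}\Omega\,{\cal E}(g).
\label{mob}
\end{equation}

We finish with the path comparison method \cite{DS} and the bounded-perturbation argument \cite{HS}. Replace each edge $e=\{x,x'\}$ by a path of mobile edges, as follows. If $e$ flips a clock spin, run the clock from the position of $x$ to that of $x'$. If $e$ flips $y_j$, run the clock to $u_j$, flip $y_j$, and run the clock back.

Each path has at most $2V$ edges and uses no edge twice. A given mobile edge lies on at most $VN$ paths, since one end of $e$ must have a prescribed value of $y$. Every configuration on the path agrees with $x$ or with $x'$ outside the clock. Flipping one spin changes $\ln\mu$ by at most $8\beta+2|H|$, so every edge $e'$ of the path satisfies
\[
\mu_e\le\Gamma\mu_{e'},\qquad\Gamma=e^{r(8\beta+2|H|)} .
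\]
By Eq.~(\ref{field}) and $2^r<4N^2$, we have $\Gamma\le N^C$. The Cauchy--Schwarz inequality along the paths now gives
\begin{equation}
\sum_e\mu_e(\nabla_eg)^2\le2V^2N\Gamma\sum_{e\ {\rm mobile}}\mu_e(\nabla_eg)^2 .
\label{paths}
\end{equation}
Furthermore, $\Var_p(g)\le\max(p/\mu)\Var_\mu(g)$ and $\mu_e\le p_e/\min(p/\mu)$. Combining these with Eqs.~(\ref{poincare}), (\ref{paths}), (\ref{ratio}) and (\ref{mob}) yields
\begin{equation}
\tau\le2R\,\tau_0\cdot2V^2N\Gamma\cdot\frac{2N}\Omega=2^{12}\,R\,\tau_0\,\Gamma\,N^2V^4e^{14G}.
\end{equation}
Every factor is bounded by a power of $N(1+\tau_0)/\varepsilon$. This completes the proof of Theorem~\ref{t:fast}. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{c:main}]
We use two published bounds. Bauerschmidt and Dagallier \cite{BD} bound the inverse log-Sobolev constant of a ferromagnetic Ising model, and hence its relaxation time, in terms of its zero-field susceptibility, uniformly in the external field. For $T>T_c$ this susceptibility is bounded uniformly in $L$ \cite{Simon,DCT}. Lubetzky and Sly \cite{LS} prove that at $T=T_c$ and $H=0$ the inverse spectral gap of single-spin dynamics is at most a fixed power of $L$, including for periodic boundary conditions.

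By Eq.~(\ref{field}), the usual choices of flip rates differ by bounded factors. Thus $\tau_0\le N^C$ in both cases. Equation~(\ref{ratio}) gives $\min p\ge\min\mu/(2R)$, so $\ln(1/\min p)\le CN+\ln(2R)$. The mixing bound stated after Eq.~(\ref{tau}) completes the proof.
\end{proof}

\section{Conclusion}

The failure reported in Ref.~\cite{AP} has a rigorous counterpart at every system size and temperature. An RBM cannot approximate the fixed-magnetization distribution unless its weight strength per spin is of order $N$. If it reaches that strength with units that never saturate, its sampler is exponentially slow. Neither fact is a limitation of RBMs as such. With gated units, a machine of quadratic size reproduces the constrained distribution to any accuracy, and its relaxation time is polynomial in that of the unconstrained Ising model, in $N$ and in $1/\varepsilon$.

These results have limits. The lower bounds concern the equilibrium distribution and the relaxation time of the machine. They do not describe short runs from a random start, which can behave differently \cite{Decelle}, and their constants are not intended for the small lattices of Ref.~\cite{AP}. Theorem~\ref{t:fast} is an existence result with large exponents, and we do not claim that contrastive divergence finds such a machine. Below $T_c$ it remains valid, but at zero field $\tau_0$ is exponential in $L$, so it does not give polynomial mixing. It remains open whether polynomial mixing is possible in the coexistence region, and whether $O(N)$ hidden units suffice above $T_c$.

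\end{document}
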